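\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cemb}{\overset{c}{\hookrightarrow}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\sM}{\mathsf{M}}

\begin{document}

\title{The Dunford-Pettis property in higher duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geqslant 0$, we construct a Banach space whose dual of order $n$ has the Dunford-Pettis property and whose dual of order $n+1$ contains a complemented copy of $\ell_2$. Stegall's example from 1972 and its predual give the cases $n=0,1$. Our spaces can be chosen among the subspaces of $\ell_1$, the quotients of $C[0,1]$, or the quotients of $\ell_\infty$. More generally, the $\xi,\zeta$-Dunford-Pettis properties of the successive duals of any separable space can be reproduced exactly after an arbitrarily long string of duals with the Dunford-Pettis property. We deduce all inclusions between the iterated duals of Causey's operator ideals $\MM_{\xi,\zeta}$. One ingredient is a lifting theorem for weakly null sequences in quotients by $\ell_1$ sums of finite dimensional spaces.
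\end{abstract}

\maketitle

\section{Introduction}

A theorem of Dunford and Pettis \cite{DP} states that weakly compact operators on $L_1(\mu)$ carry weakly null sequences to norm null sequences. In \cite{Grothendieck}, Grothendieck named the \textbf{Dunford-Pettis property} after this result and established it for $C(K)$ spaces. He also gave the description we will use: $X$ has the property exactly when $x_k^*(x_k)\to 0$ for all weakly null sequences $(x_k)$ in $X$ and $(x_k^*)$ in $X^*$. In particular, the property passes from $X^*$ to $X$. Write $X^{(0)}=X$ and $X^{(n+1)}=(X^{(n)})^*$. The set of those $n$ for which $X^{(n)}$ has the Dunford-Pettis property is then an initial segment of $\{0,1,2,\ldots\}$. The basic question about the property and duality is which initial segments occur.

For $\ell_2$ the segment is empty. For $L_1(\mu)$ and $C(K)$ it is infinite, and in \cite{Bourgain}, Bourgain proved the same for $C(K,L_1(\mu))$ and $L_1(\mu,C(K))$. In \cite{Stegall}, Stegall showed that the dual of the Schur space $(\oplus_k\ell_2^k)_{\ell_1}$ contains a complemented copy of $\ell_2$. This space and its predual $(\oplus_k \ell_2^k)_{c_0}$ give the segments $\{0\}$ and $\{0,1\}$. The same behavior was found for $\ell_1\widehat{\otimes}_\ee\ell_1$ and $c_0\widehat{\otimes}_\pi c_0$ in \cite{GG}. In these examples, the last space in the sequence of duals to have the Dunford-Pettis property is a Schur space. This cannot happen any later, because no infinite dimensional bidual is a Schur space. As far as we know, it has remained open whether the Dunford-Pettis property of $X^{**}$, or of some other dual of fixed order, forces that of all duals of $X$. We refer to the surveys \cite{Diestel} and \cite{CG} for background. Our first theorem says that every initial segment occurs.

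\begin{theorem}\label{main}
For every integer $n\geqslant 0$, there is a Banach space $X$ such that $X^{(n)}$ has the Dunford-Pettis property and $X^{(n+1)}$ contains a complemented copy of $\ell_2$. Such a space exists in each of the following classes:
\begin{enumerate}[(i)]
\item the subspaces of $\ell_1$,
\item the quotients of $C[0,1]$,
\item the quotients of $\ell_\infty$.
\end{enumerate}
\end{theorem}

Quotients of $\ell_\infty$ are Grothendieck spaces and have Pe{\l}czy\'nski's property $(V)$ (see \cite{GK}). Thus the case $n=0$ shows that these two properties together do not suffice to pass the Dunford-Pettis property from a space to its dual.

In \cite{Causey}, Causey used the hierarchy of weakly null sequences from \cite{AMT} to measure the failure of the Dunford-Pettis property. For $0<\xi,\zeta\leqslant\omega_1$, his class $\sM_{\xi,\zeta}$ consists of the spaces which satisfy Grothendieck's condition for $\xi$-weakly null $(x_k)$ and $\zeta$-weakly null $(x_k^*)$. The smallest class, $\sM_{\omega_1,\omega_1}$, is that of the spaces with the Dunford-Pettis property. The largest, $\sM_{1,1}$, does not contain $\ell_2$. The duals in Theorem \ref{main} therefore pass through the whole hierarchy in a single step. Our second theorem shows that any behavior exhibited by the duals of a separable space can be postponed for as long as we wish.

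\begin{theorem}\label{shift}
Let $Y$ be a separable Banach space and let $n\geqslant 1$. There is a Banach space $X$ whose dual is a separable Schur space and which satisfies the following.
\begin{enumerate}[(i)]
\item $X^{(n)}$ has the Dunford-Pettis property.
\item $X^{(n+1)}$ is isomorphic to $Y^*\oplus D$, where $D$ has the Dunford-Pettis property.
\item For all $k\geqslant 1$ and $0<\xi,\zeta\leqslant \omega_1$, $X^{(n+k)}\in \sM_{\xi,\zeta}$ if and only if $Y^{(k)}\in\sM_{\xi,\zeta}$.
\end{enumerate}
\end{theorem}

The class $\sM_{\xi,\zeta}$ is the space ideal of an operator ideal $\MM_{\xi,\zeta}$. In \cite{Causey}, the strict inclusions $\MM_{\zeta,\xi}^{\mathrm{dual}}\subsetneq \MM_{\xi,\zeta}$ and $\MM_{\xi,\zeta}^{\mathrm{dual\ dual}}\subsetneq\MM_{\xi,\zeta}$ were derived from Stegall's example. Let $\MM_{\xi,\zeta}^{[n]}$ be the class of operators whose adjoint of order $n$ lies in $\MM_{\xi,\zeta}$ when $n$ is even, and in $\MM_{\zeta,\xi}$ when $n$ is odd. These are the iterated duals of Causey's ideals, and there are no inclusions between them other than the obvious ones.

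\begin{theorem}\label{ideals}
For $m,n\geqslant 0$ and $0<\alpha,\beta,\xi,\zeta\leqslant\omega_1$, we have $\MM^{[m]}_{\beta,\alpha}\subset \MM^{[n]}_{\xi,\zeta}$ if and only if $n\leqslant m$, $\xi\leqslant\beta$, and $\zeta\leqslant\alpha$.
\end{theorem}

We also record in Section $4$ that the Dunford-Pettis property of all duals of $X$ does not imply that of $\ell_\infty(X)$ or of the ultrapowers of $X$.

The idea behind Theorem \ref{main} is to prescribe the duals of a subspace $J$ of $C(K)$, and to read off from them the Dunford-Pettis property of the duals of $C(K)/J$. The space $J$ need not have the property itself. This leaves us free to produce it by iterating the construction of James \cite{James} and Lindenstrauss \cite{Lindenstrauss}, as Causey and Lancien did in \cite{CL} for the Szlenk index. To pass the property to a quotient, one lifts weakly null sequences. Lohman \cite{Lohman} obtained weakly Cauchy liftings of subsequences when the kernel contains no copy of $\ell_1$, and the application to the Dunford-Pettis property appears in \cite{Diestel}. We need a lifting theorem for kernels of the opposite kind as well.

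\begin{theorem}\label{lifting}
Let $J$ be a closed subspace of a Banach space $Z$, and suppose that $J$ is isomorphic to the $\ell_1$ sum of a sequence of finite dimensional spaces. Then every weakly null sequence in $Z/J$ has a subsequence which is the image of a weakly null sequence in $Z$.
\end{theorem}

For example, it follows that the quotient of a $C(K)$ space by any copy of $\ell_1$ has the Dunford-Pettis property.

\section{Liftings}

\subsection{Basic definitions}

We work over the real scalars. The complex case of Theorem \ref{main} follows by complexification. We write $X\cong Y$ if $X$ and $Y$ are isomorphic, and $X\cemb Y$ if $X$ is isomorphic to a complemented subspace of $Y$. For a closed subspace $J$ of $Z$, we identify $(Z/J)^*$ with $J^\perp$. For even $n$, we identify $(Z/J)^{(n)}$ with $Z^{(n)}/J^{(n)}$. We will use the canonical decomposition
\begin{equation}\label{dixmier}
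X^{***}\cong X^*\oplus (X^{**}/X)^*.
\end{equation}
Recall that the bidual of a $C(K)$ space is again a space of this type, and is injective.

For $0<\xi<\omega_1$, let $\mathcal{S}_\xi$ be the Schreier family of order $\xi$. A weakly null sequence is $\xi$-\emph{weakly null} if there are no subsequence $(y_k)$ and $\ee>0$ such that $\|\sum_{k\in F}a_ky_k\|\geqslant \ee\sum_{k\in F}|a_k|$ for all $F\in\mathcal{S}_\xi$ and all scalars $a_k$. Every weakly null sequence is called $\omega_1$-weakly null. An operator $A:X\to Y$ belongs to $\MM_{\xi,\zeta}$ if $y_k^*(Ax_k)\to 0$ whenever $(x_k)$ is $\xi$-weakly null in $X$ and $(y_k^*)$ is $\zeta$-weakly null in $Y^*$. A space belongs to $\sM_{\xi,\zeta}$ if its identity belongs to $\MM_{\xi,\zeta}$. We need only the following facts about these classes, all from \cite[Section 3]{Causey}.

\begin{proposition}\label{facts}
Let $0<\xi,\zeta\leqslant\omega_1$.
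\begin{enumerate}[(i)]
\item $\MM_{\xi,\zeta}$ is an operator ideal, and it decreases as $\xi$ or $\zeta$ increases. In particular, $\sM_{\xi,\zeta}$ is stable under isomorphisms, complemented subspaces, and finite direct sums.
\item If $A^*\in\MM_{\zeta,\xi}$, then $A\in \MM_{\xi,\zeta}$.
\item $\ell_2\notin\sM_{1,1}$.
\item If $\xi<\omega_1$, there is an operator with reflexive domain in $\MM_{\xi,\omega_1}\setminus\MM_{\xi+1,1}$.
\end{enumerate}
\end{proposition}

The operator in $(iv)$ is the formal inclusion of the Baernstein space $X_{\xi,2}$ into a suitable Schreier space.

Fix a sequence $(G_i)_{i=1}^\infty$ of finite dimensional spaces such that each finite dimensional space is $2$-isomorphic to infinitely many of them, and let $C_1=(\oplus_i G_i)_{\ell_1}$. The next lemma is due to Johnson \cite{Johnson}. We include the argument because the operator $\Lambda$ will be used again.

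\begin{lemma}\label{johnson}
Let $W_1\subset W_2\subset\ldots$ be finite dimensional subspaces with dense union in a Banach space $W$. The operator $r:W^*\to(\oplus_i W_i^*)_{\ell_\infty}$ given by $rw^*=(w^*|_{W_i})_i$ has a left inverse $\Lambda$ which vanishes on $(\oplus_iW_i^*)_{c_0}$. Consequently, $W^*\cemb C_1^*$ for every separable $W$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\mathcal{U}$ on $\nn$. For $w\in\bigcup_iW_i$, put $\Lambda((w_i^*)_i)(w)=\lim_{\mathcal{U}}w_i^*(w)$, and extend this functional to $W$ by continuity. This defines the required operator. The last assertion follows because $(\oplus_iW_i)_{\ell_1}\cemb C_1$.
\end{proof}

We will use the theorem of Lindenstrauss \cite{Lindenstrauss} in the following form.

\begin{theorem}\label{JL}
For every separable Banach space $W$, there are a Banach space $J$ with separable dual and a quotient map $Q:J^*\to W$ such that $J^{**}=J\oplus Q^*(W^*)$.
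\end{theorem}

\subsection{Weakly null sequences in quotients}

We now prove Theorem \ref{lifting}. The first two steps adapt a Baire category method from the theory of definable homomorphisms of $\mathcal{P}(\nn)/\mathrm{Fin}$ (see \cite{Velickovic} and \cite{Farah}). The first step is also related to Kalton's extension theorem for operators from $\ell_1$ into $C(K)$ \cite{Kalton}. Together these steps describe the sequence by nonlinear functions of disjoint blocks of coordinates. The third step replaces those functions by linear ones.

\begin{proof}[Proof of Theorem \ref{lifting}]
Let $(z_n)$ be a bounded sequence in $Z$ whose image in $Z/J$ is the given weakly null sequence. We may assume that $Z$ is separable and, after renorming $Z$, that $J=(\oplus_iE_i)_{\ell_1}$ isometrically, where $\dim E_i<\infty$. Thus $J^*=(\oplus_iE_i^*)_{\ell_\infty}$. For $f\in J^*$ and $A\subset\nn$, let $Af$ be obtained from $f$ by replacing the coordinates outside $A$ by zero.

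By hypothesis, $g(z_n)\to0$ for $g\in J^\perp$. After passing to a diagonal subsequence, we may therefore assume that $\lim_ng(z_n)$ exists whenever $g|_J$ is finitely supported. This limit depends only on $g|_J$. By the Hahn-Banach theorem, it defines a bounded linear functional on $(\oplus_iE_i^*)_{c_0}$, that is, an element of $J$. Subtracting this element from every $z_n$, we arrange that
\begin{equation}\label{null}
\lim_n g(z_n)=0\quad\text{whenever $g\in Z^*$ and $g|_J$ is finitely supported.}
\end{equation}

Let $\Delta_i$ be a finite $\frac12$-net of $B_{E_i^*}$ containing $0$, and give $\Delta=\prod_i\Delta_i\subset B_{J^*}$ the product topology. This is also its weak$^*$ topology. Each member of $B_{J^*}$ is within $\frac12$ of $\Delta$. Hence the span of $\Delta$ is norm dense in $J^*$, and $\|y\|\leqslant 2\sup_{f\in\Delta}|f(y)|$ for $y\in J$.

\emph{Step $1$. There is a weak$^*$ continuous map $s:\Delta\to 3B_{Z^*}$ with $s(f)|_J=f$ for all $f\in\Delta$.}

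Restriction is a continuous surjection between the compact metrizable spaces $B_{Z^*}$ and $B_{J^*}$, so it has a Borel right inverse. Let $s_0$ be the restriction of this inverse to $\Delta$. There are dense open sets $U_1\supset U_2\supset\ldots$ in $\Delta$ such that the restriction of $s_0$ to $G=\bigcap_kU_k$ is continuous. For these two standard facts, see \cite{Kechris}.

We recursively choose a partition of $\nn$ into finite intervals $L_1<L_2<\ldots$ and a point $u\in\Delta$ such that $f\in U_k$ whenever $f\in\Delta$ and $L_kf=L_ku$. To do so, suppose that the preceding intervals cover $[1,m]$, and list the finitely many members of $\prod_{i\leqslant m}\Delta_i$. Start with an empty string of coordinates following $m$. For each member of the list in turn, lengthen this string so that the basic open set determined by that member followed by the string lies in $U_k$. This is possible because $U_k$ is dense and open. The final string determines $L_k$ and $L_ku$.

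Any point of $\Delta$ which agrees with $u$ on infinitely many $L_k$ lies in $G$. With $L=\bigcup_kL_{2k}$ and $L'=\nn\setminus L$, the map
$$s(f)=s_0(Lf+L'u)+s_0(L'f+Lu)-s_0(u)$$
is therefore continuous, and $s(f)|_J=f$.

Put $\varphi_n(f)=s(f)(z_n)$. The functions $\varphi_n$ are continuous on $\Delta$ and uniformly bounded.

\emph{Step $2$. There are integers $n_1<n_2<\ldots$, finite intervals $I_1<I_2<\ldots$, and uniformly bounded functions $\psi_k:I_k\Delta\to\mathbb{R}$ such that $\psi_k(0)=0$ and}
\begin{equation}\label{local}
\lim_k\bigl(\varphi_{n_k}(f)-\psi_k(I_kf)\bigr)=0\quad\text{for every } f\in\Delta.
\end{equation}

Fix $m\geqslant0$ and $\ee>0$. Let $F_N$ be the set of $f\in\Delta$ such that $|\varphi_n(f')-\varphi_n(f'')|\leqslant\ee$ for all $n\geqslant N$ and all $f',f''\in\Delta$ which agree with $f$ on $(m,\infty)$. These sets are closed, and membership in them does not depend on the first $m$ coordinates. For a given $f$ there are only finitely many such $f',f''$, so \eqref{null} shows that the sets $F_N$ cover $\Delta$. By Baire's theorem, some $F_N$ contains all points with certain prescribed coordinates on some interval $(m,m']$.

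We apply this observation twice at each stage of a recursion, and then use uniform continuity. We obtain a partition of $\nn$ into finite intervals
$$A_1<B_1<T_1<A_2<B_2<T_2<\ldots,$$
a point $v\in\Delta$, and $n_1<n_2<\ldots$ such that $|\varphi_{n_k}(f)-\varphi_{n_k}(f')|\leqslant 1/k$ in each of the following cases:
\begin{enumerate}[(a)]
\item $f,f'$ agree with $v$ on $A_k$, and with each other on $[\min A_k,\infty)$;
\item $f,f'$ agree with $v$ on $B_k$, and with each other on $[\min B_k,\infty)$;
\item $f,f'$ agree on $[1,\max T_k]$.
\end{enumerate}
At stage $k$, we choose $A_k,B_k$ and the values of $v$ on them first, then $n_k$, and then $T_k$. We set $v=0$ on $T_k$.

Let $I_k=B_k\cup T_k$. By first changing the initial coordinates using (a) or (b), and then applying (c), we see that $|\varphi_{n_k}(f)-\varphi_{n_k}(f')|\leqslant 2/k$ in each of these cases:
\begin{enumerate}
\item[(a$'$)] $f,f'$ agree with $v$ on $A_k$, and with each other on $I_k$;
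\item[(b$'$)] $f,f'$ agree with $v$ on $B_k$, and with each other on $T_k$.
\end{enumerate}
Let $A=\bigcup_kA_k$, $B=\bigcup_kB_k$, and $I=\bigcup_kI_k=\nn\setminus A$. For $d\in I_k\Delta$, define
$$\psi_k(d)=\varphi_{n_k}(d+Av)-\varphi_{n_k}(Av).$$
Fix $f\in\Delta$. Since $f=(Af+Bv)-Bv+(If+Av)-Av$, it follows from \eqref{null} that
$$\varphi_{n_k}(f)=\bigl[\varphi_{n_k}(Af+Bv)-\varphi_{n_k}(Bv)\bigr]+\bigl[\varphi_{n_k}(If+Av)-\varphi_{n_k}(Av)\bigr]+o(1).$$
By (b$'$), the first bracket has absolute value at most $2/k$. By (a$'$), the second is within $2/k$ of $\psi_k(I_kf)$. This proves \eqref{local}.

\emph{Step $3$. Linearization.}

Choose $y_k\in\oplus_{i\in I_k}E_i$ so as to minimize
$$\delta_k=\max_{d\in I_k\Delta}|\psi_k(d)-d(y_k)|.$$
We claim that $\delta_k\to0$. By the Hahn-Banach theorem, there is a signed measure $\nu_k$ on the finite set $I_k\Delta$, of total variation at most $1$, which annihilates the linear functions and satisfies $\int\psi_k\,d\nu_k=\delta_k$. Add point masses at $0$ to its positive and negative parts to obtain probability measures $\mu_k^+$ and $\mu_k^-$. These have the same barycenter. Since $\psi_k(0)=0$,
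$$\int\psi_k\,d\mu_k^+-\int\psi_k\,d\mu_k^-=\delta_k.$$
Let $\mu^\pm$ be the product measure on $\Delta$ under which $Af=0$ and the blocks $I_kf$ are independent with distributions $\mu_k^\pm$. Define $g^\pm\in Z^*$ by
$$g^\pm(z)=\int_\Delta s(f)(z)\,d\mu^\pm(f).$$
The equality of the barycenters shows that $g^+$ and $g^-$ agree on every $E_i$, and hence on $J$. By \eqref{local} and dominated convergence,
$$\delta_k=(g^+-g^-)(z_{n_k})+o(1).$$
This tends to zero by \eqref{null}, proving the claim.

Since $\|y_k\|\leqslant 2(\|\psi_k\|_\infty+\delta_k)$, the sequence $(z_{n_k}-y_k)$ is bounded. For $f\in\Delta$, the claim and \eqref{local} give
$$s(f)(z_{n_k}-y_k)=\varphi_{n_k}(f)-(I_kf)(y_k)\to0.$$
Also $g(z_{n_k}-y_k)\to 0$ for $g\in J^\perp$. The span of $s(\Delta)\cup J^\perp$ is norm dense in $Z^*$, because the span of $\Delta$ is norm dense in $J^*=Z^*/J^\perp$. Thus $(z_{n_k}-y_k)$ is the required weakly null sequence.
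\end{proof}

\begin{rem}\upshape
The theorem does not extend to all subspaces of $\ell_1$ in place of $J$. It fails for the kernel of a quotient map from $\ell_1$ onto $\ell_2$.
\end{rem}

Lohman's theorem \cite{Lohman} states that if a closed subspace $N$ of $Z$ contains no copy of $\ell_1$, then every weakly Cauchy sequence in $Z/N$ has a subsequence which is the image of a weakly Cauchy sequence in $Z$. The two lifting theorems combine as follows. The case $J_0=\{0\}$ is in \cite{Diestel}.

\begin{corollary}\label{quotient}
Suppose that $Z$ has the Dunford-Pettis property. Let $J=N\oplus J_0$ be a closed subspace of $Z$, where $N$ contains no copy of $\ell_1$ and $J_0$ is zero or isomorphic to the $\ell_1$ sum of a sequence of finite dimensional spaces. Then $Z/J$ has the Dunford-Pettis property.
\end{corollary}

\begin{proof}
Otherwise there are weakly null sequences $(x_n)$ in $Z/J$ and $(f_n)$ in $J^\perp$ with $\inf_n|f_n(x_n)|>0$. Apply Theorem \ref{lifting} to $J/N\subset Z/N$, and then Lohman's theorem to $N\subset Z$. After passing to a subsequence, $(x_n)$ is the image of a weakly Cauchy sequence $(z_n)$ in $Z$. Choose $k_1<k_2<\ldots$ with $f_{k_n}(z_n)\to0$. Since $(z_{k_n}-z_n)$ is weakly null,
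$$f_{k_n}(x_{k_n})=f_{k_n}(z_{k_n}-z_n)+f_{k_n}(z_n)\to0,$$
a contradiction.
\end{proof}

\section{Higher duals}

\subsection{Quotients of $C(K)$ spaces}

The hypotheses of the next proposition concern only the isomorphism type of $J$. In parts $(iii)$ and $(iv)$, we compare two quotients by extending operators between their kernels. This is a standard homological device; see \cite{LR} and \cite{KP} for related uses.

\begin{proposition}\label{CK}
Let $J$ be a closed subspace of $Z=C(K)$.
\begin{enumerate}[(i)]
\item If $J\cong N\oplus C_1$ and $N^*$ is separable, then $Z/J$ has the Dunford-Pettis property.
\item If $J^*$ is separable, then $(Z/J)^*$ has the Dunford-Pettis property.
\item If $C_1\cemb J$, then $\ell_2\cemb(Z/J)^*$.
\item If $C_1\cemb J^*$, then $\ell_2\cemb (Z/J)^{**}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho_Z:Z^*\to J^*$ be the restriction map.

$(i)$ A space with separable dual contains no copy of $\ell_1$, so Corollary \ref{quotient} applies.

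$(ii)$ Let $(f_n)$ and $(F_n)$ be weakly null in $J^\perp$ and $(J^\perp)^*$, respectively. There is a finite positive measure $\mu$ on $K$ such that all $f_n$ lie in $L_1(\mu)\subset Z^*$. A separable dual has the Radon-Nikod\'ym property. By the Lewis-Stegall theorem \cite[Chapter III]{DU}, every operator from $L_1(\mu)$ into such a space factors through $\ell_1$. We may thus write $\rho_Z|_{L_1(\mu)}=\pi a$, with $a:L_1(\mu)\to\ell_1$ and $\pi:\ell_1\to J^*$. Since $\rho_Z$ is onto, there is $b:\ell_1\to Z^*$ with $\rho_Zb=\pi$.

The formula $\gamma f=f-baf$ defines an operator $\gamma:L_1(\mu)\to J^\perp$. The Schur property of $\ell_1$ gives $\|f_n-\gamma f_n\|\to0$. Hence
$$F_n(f_n)=(\gamma^*F_n)(f_n)+o(1),$$
which tends to zero by the Dunford-Pettis property of $L_1(\mu)$.

For the remaining parts, we make two observations. First, an operator on $\ell_2$ which factors through a space with the Dunford-Pettis property is compact. Second, if a compact perturbation of the identity of $\ell_2$ factors through a space $X$, then $\ell_2\cemb X$. Indeed, such a perturbation is Fredholm, so the identity of $\ell_2$ factors through it.

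$(iii)$ Let $V=C[0,1]$. The span of the Rademacher functions in $L_1[0,1]\subset V^*$ is reflexive, and so weak$^*$ closed. It therefore equals $H^\perp$ for a closed subspace $H$ of $V$, and $H^\perp\cong\ell_2$. Let $\rho_V:V^*\to H^*$ be the restriction map. By Lemma \ref{johnson}, $H^*\cemb C_1^*\cemb J^*$. Choose $a:H^*\to J^*$ and $b:J^*\to H^*$ with $ba=I_{H^*}$.

The operator $a\rho_V:V^*\to J^*$ corresponds by transposition to an operator $J\to V^{**}$. Since $V^{**}$ is injective, the latter extends to $Z$. Transposing again gives $\alpha:V^*\to Z^*$ with $\rho_Z\alpha=a\rho_V$. In the same way we find $\beta:Z^*\to V^*$ with $\rho_V\beta=b\rho_Z$. Then $\alpha(H^\perp)\subset J^\perp$ and $\beta(J^\perp)\subset H^\perp$. Moreover, $\rho_V\beta\alpha=\rho_V$, so $\gamma=I_{V^*}-\beta\alpha$ maps $V^*$ into $H^\perp$. In the identity
$$I_{H^\perp}=\beta\alpha|_{H^\perp}+\gamma|_{H^\perp},$$
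the first summand factors through $J^\perp$ and the second through the $L_1$ space $V^*$. The two observations give $\ell_2\cemb J^\perp$.

$(iv)$ This time let $V=L_\infty[0,1]$, and let $H\subset V$ be the annihilator of the Rademacher functions in $L_1[0,1]$. Then $V/H\cong\ell_2$, and $H$ is the dual of a separable space. By Lemma \ref{johnson}, $H\cemb C_1^*\cemb J^{**}$. Choose $a:H\to J^{**}$ and $b:J^{**}\to H$ with $ba=I_H$. Since $Z^{**}$ and $V$ are injective, these extend to $\alpha:V\to Z^{**}$ and $\beta:Z^{**}\to V$. The extensions induce operators
$$\overline{\alpha}:V/H\to Z^{**}/J^{**},\qquad \overline{\beta}:Z^{**}/J^{**}\to V/H.$$
Let $q:V\to V/H$ be the quotient map. Since $I_V-\beta\alpha$ vanishes on $H$, it equals $\gamma q$ for some $\gamma:V/H\to V$. Thus
$$I_{V/H}=\overline{\beta}\,\overline{\alpha}+q\gamma.$$
The second summand factors through $V$, and the two observations give $\ell_2\cemb Z^{**}/J^{**}$.
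\end{proof}

\subsection{Examples}

For $n\geqslant0$, call a Banach space $J$ an $n$-\emph{kernel} if $J^{(n)}\cong N\oplus C_1$ for some space $N$ with separable dual. In this case $J,J^*,\ldots,J^{(n)}$ are all separable.

\begin{lemma}\label{kernels}
For every $n\geqslant0$, there is an $n$-kernel.
\end{lemma}

\begin{proof}
Take $J_0=C_1$ and $J_1=(\oplus_iG_i^*)_{c_0}$. Suppose that $n\geqslant1$ and $J_n^{(n)}\cong N\oplus C_1$, with $N^*$ separable. Theorem \ref{JL} gives a space $J$ with separable dual such that $J^{**}\cong J\oplus J_n^*$. Consequently,
$$J^{(k+2)}\cong J^{(k)}\oplus J_n^{(k+1)}\qquad(k\geqslant0).$$
Induction on $k$ shows that $J^{(k)}$ is separable for $k\leqslant n+1$. Furthermore,
$$J^{(n+1)}\cong \bigl(J^{(n-1)}\oplus N\bigr)\oplus C_1,$$
and $J^{(n-1)}\oplus N$ has separable dual. So we may take $J_{n+1}=J$.
\end{proof}

\begin{theorem}\label{examples}
Let $J$ be a closed subspace of $Z=C(K)$ which is an $n$-kernel, and let $X=Z/J$. Then $X^{(n)}$ has the Dunford-Pettis property and $\ell_2\cemb X^{(n+1)}$.
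\end{theorem}

\begin{proof}
If $n$ is even, then $X^{(n)}=Z^{(n)}/J^{(n)}$. Apply parts $(i)$ and $(iii)$ of Proposition \ref{CK} to $J^{(n)}\subset Z^{(n)}$.

If $n$ is odd, then $X^{(n-1)}=Z^{(n-1)}/J^{(n-1)}$. The dual of $J^{(n-1)}$ is separable and contains a complemented copy of $C_1$. Apply parts $(ii)$ and $(iv)$ to $J^{(n-1)}\subset Z^{(n-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J$ be an $n$-kernel. Being separable, it embeds into $C[0,1]$ and into $\ell_\infty=C(\beta\nn)$. Theorem \ref{examples} now gives $(ii)$ and $(iii)$.

For $(i)$ with $n\geqslant1$, let $X$ be the kernel of a quotient map $\pi:\ell_1\to J$. Then $X^*=\ell_\infty/\pi^*(J^*)$, and $J^*$ is an $(n-1)$-kernel. The conclusion follows by applying Theorem \ref{examples} to $X^*$. For $n=0$, Stegall's space $(\oplus_k\ell_2^k)_{\ell_1}$ embeds into $\ell_1$ by Khintchine's inequality.
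\end{proof}

\subsection{Prescribed duals}

We turn to Theorem \ref{shift}. The main step is a version of Theorem \ref{JL} in which the complement of the prescribed summand has the Dunford-Pettis property. We use two further published results.

\begin{theorem}\label{cited}
\begin{enumerate}[(i)]
\item \emph{(Freeman, Odell, and Schlumprecht \cite{FOS})} Every Banach space with separable dual embeds isomorphically into a space $L$ with $L^*\cong\ell_1$.
\item \emph{(Bourgain \cite{Bourgain})} The space $C([0,1],L_1[0,1])$ and all its duals have the Dunford-Pettis property.
\end{enumerate}
\end{theorem}

We first show that the quotient map in Theorem \ref{JL} has uniformly bounded local right inverses which are almost zero on any given finite subset of $J$.

\begin{lemma}\label{sections}
Let $Q:J^*\to W$ be a quotient map with $J^{**}=J\oplus Q^*(W^*)$. There is a constant $c$ with the following property. For every finite dimensional $G\subset W$, every finite $F\subset B_J$, and every $0<\ee\leqslant 1$, there is an operator $t:G\to J^*$ such that $\|t\|\leqslant c$ and
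$$Qtw=w,\qquad |(tw)(x)|\leqslant\ee\|w\|\qquad (w\in G,\ x\in F).$$
\end{lemma}

\begin{proof}
Let $p:J^{**}\to W^*$ be the operator which vanishes on $J$ and satisfies $pQ^*=I_{W^*}$. Regard $G$ as a subspace of $W^{**}$. Given a finite set $H\subset W^*$, apply the principle of local reflexivity to $p^*(G)\subset (J^*)^{**}$ and the functionals in $F\cup Q^*(H)$. We obtain $t_H:G\to J^*$ such that $\|t_H\|\leqslant2\|p\|$ and
$$(t_Hw)(x)=0,\qquad w^*(Qt_Hw)=w^*(w)\qquad(w\in G,\ x\in F,\ w^*\in H).$$
Since $G$ is finite dimensional, the net $(Qt_H)_H$ converges weakly in $\mathfrak{L}(G,W)$ to the inclusion $i_G$. By Mazur's theorem, there are convex combinations $t'$ of the operators $t_H$ for which $\|i_G-Qt'\|$ is as small as we please.

Composition with $Q$ maps $\mathfrak{L}(G,J^*)$ onto $\mathfrak{L}(G,W)$, so it is an open map. For a suitable $t'$, we can therefore find $t'':G\to J^*$ with $\|t''\|\leqslant\ee$ and $Qt''=i_G-Qt'$. Take $t=t'+t''$ and $c=2\|p\|+1$.
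\end{proof}

\begin{proposition}\label{step}
For every separable Banach space $Y$, there is a Banach space $X$ such that $X^*$ is a separable Schur space and
$$X^{**}\cong Y^*\oplus D,\qquad X^{**}/X\cong Y^*\oplus U,$$
where $D$ and all duals of $U$ have the Dunford-Pettis property.
\end{proposition}

\begin{proof}
Regard $Y$ as a subspace of $V=C(2^\nn)$. Let $V_k\subset V$ consist of the functions depending only on the first $k$ coordinates. These spaces increase, have dense union, and satisfy $V_k^*=\ell_1^{2^k}$ isometrically. Let $q:V\to W=V/Y$ be the quotient map. Choose $J$ and $Q:J^*\to W$ by Theorem \ref{JL}. By Theorem \ref{cited}$(i)$, there is an isomorphic embedding $j:J\to L$, where $L^*\cong\ell_1$. Put
$$E_0=(\oplus_kV_k^*)_{c_0},\qquad E=L\oplus E_0.$$
Then $E^*\cong\ell_1\oplus(\oplus_kV_k)_{\ell_1}$ is a separable Schur space. Since $E_0\cemb C([0,1],L_1[0,1])$, Theorem \ref{cited}$(ii)$ shows that all duals of $E$ have the Dunford-Pettis property.

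Let $(x_i)$ be dense in $B_J$. Apply Lemma \ref{sections} with $G=q(V_k)$, $F=\{x_1,\ldots,x_k\}$, and $\ee=1/k$, and call the resulting operator $t_k$. Define
$$(Tx)_k(v)=(t_kqv)(x)\qquad(x\in J,\ v\in V_k).$$
We have $\|(Tx)_k\|\leqslant c\|x\|$, and $\|(Tx_i)_k\|\leqslant1/k$ for $k\geqslant i$. So $T$ is an operator from $J$ into $E_0$. Its second adjoint is given by $(T^{**}x^{**})_k(v)=x^{**}(t_kqv)$. Let $r:V^*\to E_0^{**}$ and $\Lambda:E_0^{**}\to V^*$ be the operators from Lemma \ref{johnson}. Since $Qt_kqv=qv$,
\begin{equation}\label{compatible}
T^{**}Q^*=rq^*.
\end{equation}
The operator $S=(j,T):J\to E$ is an isomorphic embedding. We let
$$X=E/S(J).$$
Since $X^*$ is a subspace of $E^*$, it is a separable Schur space.

We now compute $X^{**}=E^{**}/S^{**}(J^{**})$. The map $q^*$ is an isometry of $W^*$ onto $Y^\perp\subset V^*$, and $L^{**}\cong\ell_\infty$ is injective. Hence there is $a:V^*\to L^{**}$ with $aq^*=j^{**}Q^*$. Define $\iota:V^*\to E^{**}$ and $P:E^{**}\to V^*$ by
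$$\iota v^*=(av^*,rv^*),\qquad P(l^{**},e^{**})=\Lambda e^{**}.$$
Then $P\iota=I_{V^*}$, and $P$ vanishes on $E$. By \eqref{compatible}, $S^{**}Q^*=\iota q^*$. With $M=\ker P$, we therefore have
$$E^{**}=\iota(V^*)\oplus M,\qquad S^{**}(J^{**})=\iota(Y^\perp)\oplus S(J),\qquad S(J)\subset E\subset M.$$
It follows that
$$X^{**}\cong (V^*/Y^\perp)\oplus (M/S(J))= Y^*\oplus D,\qquad D=M/S(J).$$
The canonical copy of $X$ corresponds here to $\{0\}\oplus E/S(J)$. Thus $X^{**}/X\cong Y^*\oplus U$, where $U=M/E$.

The space $M$ is complemented in $E^{**}$, so it has the Dunford-Pettis property. Since $J^*$ is separable, Corollary \ref{quotient} shows that $D$ has it too. Finally, $E^{**}/E\cong V^*\oplus U$, so $U^*\cemb E^{***}$ by \eqref{dixmier}. Hence all duals of $U$ have the Dunford-Pettis property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
First let $n=1$, and take $X$ from Proposition \ref{step}. Parts $(i)$ and $(ii)$ hold. Since $Y^*\cemb X^{**}$, we have $Y^{(k)}\cemb X^{(k+1)}$ for all $k\geqslant1$, which gives one implication in $(iii)$. For the other, \eqref{dixmier} yields
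\begin{equation}\label{recursion}
X^{(k+1)}\cong Y^{(k)}\oplus X^{(k-1)}\oplus U^{(k-1)}\qquad(k\geqslant2).
\end{equation}
We show by induction on $k$ that $Y^{(k)}\in\sM_{\xi,\zeta}$ implies $X^{(k+1)}\in\sM_{\xi,\zeta}$. For $k=1$, this follows from $(ii)$. For $k=2$, it follows from \eqref{recursion}, because $X^*$ is a Schur space. If $k\geqslant3$, then $Y^{(k-2)}\in\sM_{\xi,\zeta}$ by two applications of Proposition \ref{facts}$(ii)$. The inductive hypothesis gives $X^{(k-1)}\in\sM_{\xi,\zeta}$, and \eqref{recursion} applies again.

Now let $n\geqslant2$, and suppose that $X_0$ satisfies the theorem for $Y$ and $n-1$. Since $X_0$ is separable, we may apply the preceding construction with $X_0$ in place of $Y$. For the resulting space $X$ and every $k\geqslant1$, the spaces $X^{(k+1)}$ and $X_0^{(k)}$ belong to the same classes $\sM_{\xi,\zeta}$. This proves $(i)$ and $(iii)$. By \eqref{recursion},
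$$X^{(n+1)}\cong X_0^{(n)}\oplus X^{(n-1)}\oplus U^{(n-1)}.$$
The last two summands have the Dunford-Pettis property, so $(ii)$ for $X$ follows from $(ii)$ for $X_0$.
\end{proof}

\section{Dual ideals}

\subsection{Distinctness of the ideals}

\begin{proof}[Proof of Theorem \ref{ideals}]
By parts $(i)$ and $(ii)$ of Proposition \ref{facts}, $\MM^{[n]}_{\xi,\zeta}$ decreases in each of its three indices. So the three inequalities imply the inclusion. We show that each is necessary.

Suppose $m<n$. By Theorem \ref{main}, there is $X$ such that $X^{(m)}$ has the Dunford-Pettis property and $\ell_2\cemb X^{(m+1)}$. Then $\ell_2\cemb X^{(n)}$, and $I_X\in\MM^{[m]}_{\beta,\alpha}\setminus\MM^{[n]}_{\xi,\zeta}$.

For $0<\gamma<\omega_1$, choose $A_\gamma\in\MM_{\gamma,\omega_1}\setminus\MM_{\gamma+1,1}$ with reflexive domain. Every adjoint of $A_\gamma$ of even order is $A_\gamma$ followed by a canonical embedding, so it lies in $\MM_{\gamma,\omega_1}$. Thus $A_\gamma\in\MM^{[k]}_{\gamma,\omega_1}$ for all even $k$, and hence for all $k$. It follows that $A_\gamma^*\in\MM^{[k]}_{\omega_1,\gamma}$ for all $k$. On the other hand, $A_\gamma^*\notin\MM_{1,\gamma+1}$ by Proposition \ref{facts}$(ii)$. Therefore $\MM^{[m]}_{\beta,\alpha}\setminus\MM^{[n]}_{\xi,\zeta}$ contains $A_\beta$ if $\beta<\xi$, and contains $A_\alpha^*$ if $\alpha<\zeta$.
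\end{proof}

For the space ideals, Theorem \ref{shift} allows us to introduce a prescribed obstruction at each of finitely many stages.

\begin{corollary}
Let $R_0,\ldots,R_n$ be separable, reflexive spaces. There is a separable space $X$ such that for all $k\geqslant0$ and $0<\xi,\zeta\leqslant\omega_1$, we have $X^{(k)}\in\sM_{\xi,\zeta}$ if and only if $R_j^{(k)}\in\sM_{\xi,\zeta}$ for every $j\leqslant\min\{k,n\}$.
\end{corollary}

\begin{proof}
For $1\leqslant j\leqslant n$, apply Theorem \ref{shift} to the space $R_j^{(j-1)}$ and the integer $j$. Let $X_j$ be the dual of the resulting space. For $k<j$, $X_j^{(k)}$ has the Dunford-Pettis property. For $k\geqslant j$, it belongs to the same classes $\sM_{\xi,\zeta}$ as $R_j^{(k)}$. Take $X=R_0\oplus X_1\oplus\ldots\oplus X_n$.
\end{proof}

\subsection{Ultrapowers}

By Theorem \ref{main}, membership of $I_X$ in $\bigcap_n\MM^{[n]}_{\omega_1,\omega_1}$ cannot be tested on a dual of fixed order. A quotient by a reflexive kernel shows that it is not equivalent to the Dunford-Pettis property of the ultrapowers of $X$, either.

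\begin{proposition}
There is a space $X$, isomorphic to a quotient of $C[0,1]$, all of whose duals have the Dunford-Pettis property, such that $\ell_2\cemb\ell_\infty(X)$ and $\ell_2\cemb X_{\mathcal{U}}$ for every free ultrafilter $\mathcal{U}$ on $\nn$.
\end{proposition}

\begin{proof}
By Khintchine's inequality and duality, there are subspaces $H_k\subset V_k=\ell_\infty^{2^k}$ such that the spaces $F_k=V_k/H_k$ are uniformly isomorphic to $\ell_2^k$. Let $j$ be an isometric embedding of $(\oplus_kH_k)_{\ell_2}$ into $C[0,1]$, and let
$$Z=(\oplus_kV_k)_{c_0}\oplus_\infty C[0,1]\cong C[0,1],\qquad R=\{(h,jh):h\in(\oplus_kH_k)_{\ell_2}\}\subset Z.$$
Put $X=Z/R$. Since $R$ is reflexive, $X^{(2n)}=Z^{(2n)}/R$ has the Dunford-Pettis property for every $n$, by Corollary \ref{quotient}. Hence so do all duals of $X$.

Every finite dimensional subspace of $C[0,1]$ is contained in a subspace which is $2$-isomorphic to some $\ell_\infty^m$. So $j|_{H_k}$ extends to $u_k:V_k\to C[0,1]$ with $\|u_k\|\leqslant2$. The map $v\mapsto(v,u_kv)+R$ from $V_k$ to $X$ vanishes on $H_k$, and induces $a_k:F_k\to X$ with $\|a_k\|\leqslant2$. The map $((v_i)_i,f)\mapsto v_k+H_k$ from $Z$ to $F_k$ vanishes on $R$, and induces $b_k:X\to F_k$ with $\|b_k\|\leqslant1$. Since $b_ka_k=I_{F_k}$, we obtain
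$$(\oplus_kF_k)_{\ell_\infty}\cemb\ell_\infty(X),\qquad (F_k)_{\mathcal{U}}\cemb X_{\mathcal{U}}.$$
The space $(\oplus_kF_k)_{\ell_\infty}$ contains a complemented copy of $\ell_2$ by Lemma \ref{johnson}. The ultraproduct $(F_k)_{\mathcal{U}}$ is isomorphic to an infinite dimensional Hilbert space.
\end{proof}

\end{document}
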